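\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{cla}{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\SG}{\mathfrak S}

\title{The Number of Homotopy Moves between Curves on a Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Homotopic collections of closed curves on a surface are related by homotopy
moves, the shadows of the Reidemeister moves. Chang and Erickson showed that
the number of moves needed can be quadratic in the number of crossings. Even
for tightening a curve on an orientable surface, the general upper bounds known
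to us are at least cubic.

We close this gap. Any two homotopic multicurves, each with at most $n$
crossings and components in total, are related by $O(n^2)$ homotopy moves. This
holds on every compact surface, orientable or not, with a constant independent
of the surface. One step of the proof resembles a normal form algorithm for cyclic shift
classes of the symmetric group.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact surface. During a generic homotopy, the picture of a
collection of closed curves on $\Sigma$ changes by three kinds of local
operations, the \emph{homotopy moves}. One may ask how many moves are needed to
pass between two homotopic curves with at most $n$ crossings. A much studied
special case is to \emph{tighten} a curve, that is, to reach the least number
of crossings in its homotopy class. We determine the order of growth for both
problems on all surfaces with $\chi(\Sigma)\le0$.

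In the plane, Steinitz's removal of bigons takes $O(n^2)$ moves \cite{SR}.
Chang and Erickson show that $\Theta(n^{3/2})$ is the correct order there, and
that $\Omega(n^2)$ moves can be necessary on the torus \cite{CE}. On arbitrary
surfaces, Hass and Scott \cite{HS94} and de Graaf and Schrijver \cite{dGS}
tighten curves without ever raising the number of crossings, but obtain no
polynomial bound. Chang, Erickson, Letscher, de Mesmay, Schleimer, Sedgwick,
Thurston and Tillmann tighten a curve on an orientable surface with $O(n^4)$
moves and prove a lower bound of $\Omega(n^2)$ in the annulus \cite{CEL}. Chang
and de Mesmay obtain polynomial bounds for moves that do not raise the number
of crossings; for an orientable surface of genus $g$ with $b>0$ boundary
circles their bound is $O((g+b)n^3)$ \cite{CdM}. A quadratic upper bound is
known for curves on orientable surfaces that are homotopic to simple ones
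\cite{HS85,CE}. To our knowledge, the general case has remained open.

We show in Theorem~\ref{thm:main} that $O(n^2)$ moves always suffice. The
theorem allows several components, nonorientable surfaces and an arbitrary
target, and its constant is absolute. The bound is optimal whenever
$\chi(\Sigma)\le0$ (Corollary~\ref{cor:sharp}).

The method has an analogue in the symmetric group. A permutation can be drawn as a
multicurve in the annulus or in the M\"obius strip, and conjugation by a simple
reflection then exchanges two neighboring points on a cut
(Example~\ref{exa:perm}). Diagrams on the M\"obius strip appear in Brichard's
work on the center of the $0$-Hecke algebra \cite{Bri}, and the cyclic shifts
of Geck and Pfeiffer \cite{GP} enter \cite{CdM}. K\"onig describes cyclic shift
classes of maximal length by means of an algorithm that he attributes to Kim
\cite[Section~4.1]{Koe}. It walks along a cycle and drags one entry after the
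other to its place in a normal form. The substance of his argument is that the
length stays under control on the way.

We walk along a curve in a similar manner, with the number of crossings in the
role of the length. The control comes from Lemma~\ref{lem:super}: two homotopic
reduced multicurves can be superimposed with only $O(n)$ crossings, and the
walk stays within this picture except for two segments. This settles
surfaces with boundary. On a closed surface of negative Euler characteristic we
then split a homotopy into boundedly many stages, each of which misses a point.

Section~\ref{sec:prelim} collects the tools. In Section~\ref{sec:bound} we
state the theorem and prove it for surfaces with boundary.
Section~\ref{sec:closed} treats closed surfaces.

\section{Preliminaries}\label{sec:prelim}

Surfaces are compact and connected, and curves are piecewise smooth. All
constants implied by the symbol $O$ are absolute.

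\subsection{Curves on surfaces}

A \emph{multicurve} is an immersion of finitely many circles, its
\emph{components}, into the interior of $\Sigma$ whose only multiple points are
transverse double points, its \emph{crossings}. Its \emph{size} is the number
of crossings plus the number of components. The crossings cut it into
\emph{edges}, a component without crossings being one edge. The components of
its complement are its \emph{faces}. A multicurve of size $n$ has at most $2n$
edges.

A \emph{homotopy move} creates or deletes an empty monogon, creates or deletes
an empty bigon, or pushes a strand across a crossing. Isotopies of $\Sigma$ are
not counted. For homotopic multicurves $\alpha$ and $\beta$ let
$d(\alpha,\beta)$ be the least number of moves leading from $\alpha$ to
$\beta$.

Two closed curves are in \emph{minimal position} if they cross each other as
few times as their homotopy classes allow.

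\begin{thm}[de Graaf and Schrijver, \cite{dGS}]\label{thm:dGS}
Every multicurve is homotopic to one in which each component has the least
number of crossings with itself in its homotopy class and any two components
are in minimal position.
\end{thm}

The next statements are standard, see \cite{Eps} and \cite[Proposition~1.7 and
Lemma~2.9]{FM}. They are proved by removing bigons, which does not require an
orientation.

\begin{lem}\label{lem:pairs}
Let $a,b$ be transverse noncontractible simple closed curves.
\begin{enumerate}
\item They are in minimal position if and only if they bound no bigon.
\item Suppose that they are in minimal position, and let $a'\simeq a$ and
$b'\simeq b$ be simple curves in minimal position. Then an isotopy of $\Sigma$
takes $a$ to $a'$ and $b$ to $b'$.
\end{enumerate}
\end{lem}

\subsection{Arc moves}

An \emph{arc move} replaces a simple subarc $\sigma$ of a multicurve by an arc
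$\sigma'$ with the same ends such that $\sigma\cup\sigma'$ bounds an embedded
disc $B$. The rest of the multicurve meets $B$ in paths and closed curves, which
we call \emph{pieces}. A piece is \emph{transversal} if it joins the interior
of $\sigma$ to the interior of $\sigma'$. Sweeping a disc is a familiar device
\cite{CE,CEL}. We need a version in which transversal pieces cost nothing.

\begin{lem}\label{lem:arc}
An arc move takes $O(k)$ homotopy moves, where $k$ is the number of crossings
of the pieces plus the number of pieces that are not transversal. In
particular, an arc move between multicurves of size $O(n)$ takes $O(n)$ moves.
\end{lem}

\begin{proof}
If a piece starts at an end of $\sigma$, push $\sigma$ across it near this end,
which creates one monogon. So we may assume that this does not happen. Cut $B$
along the transversal pieces without crossings. This gives a row of rectangles
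with bottom side in $\sigma$ and top side in $\sigma'$, containing $O(k)$
further pieces in total.

Consider a rectangle that contains such a piece. After subdivision, its pieces
lie in the $1$-skeleton of a triangulation whose size is linear in the number
of its pieces and crossings, and in which no inner edge joins two boundary
vertices. By Tutte's theorem \cite{Tut,Flo}, this triangulation can be drawn
with straight edges in the unit square. Perturb the inner vertices to distinct
heights and sweep all rectangles simultaneously by horizontal lines. Moves
occur only at inner vertices, and each of these causes $O(1)$ moves.
\end{proof}

\subsection{Patterns and drawings}

A \emph{cut system} $H$ is a family of disjoint properly embedded arcs if
$\partial\Sigma\neq\emptyset$, and an embedded graph with one vertex otherwise.
We require that cutting along $H$ leaves a union of discs, the \emph{tiles}.
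The arcs or edges of $H$ are its \emph{seams}. Each seam gives rise to two
\emph{sides} of tiles.

\begin{defi}
Let $\gamma$ be a multicurve in general position with respect to $H$.
\begin{enumerate}
\item The points of $\gamma\cap H$ are its \emph{marked points}. The
\emph{pattern} of $\gamma$ records for each component the cyclic sequence of
its marked points and the directions in which they are passed. Forgetting the
positions on the seams, we obtain the cyclic \emph{word} of the component.
\item Consecutive marked points determine a pair of points on the boundary of a
tile, called a \emph{chord}. For a pattern $\Pi$ let $\cro(\Pi)$ be the number
of pairs of chords that lie in the same tile and are interlaced.
\item We call $\gamma$ a \emph{drawing} of its pattern if the arcs realizing
the chords are simple and cross pairwise at most once, and each component
without marked points is a \emph{small circle}, that is, bounds an empty disc.
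\end{enumerate}
\end{defi}

A drawing of $\Pi$ has exactly $\cro(\Pi)$ crossings. We use the term chord
also for the arc that realizes it.

\begin{exa}\label{exa:perm}
Cut the annulus along one seam and let a multicurve pass it $m$ times in the
same direction. Its pattern is a permutation $w\in\SG_m$, its components are
the cycles of $w$, and $\cro$ is the Coxeter length $\ell(w)$. On the M\"obius
strip one obtains $\cro=\binom m2-\ell(w)$ instead. In both cases, exchanging
the $i$th marked point with the next one replaces $w$ by $s_iws_i$. Thus the
elements of maximal length in their conjugacy class, which are the subject of
\cite{Koe}, are those patterns of this kind on the M\"obius strip that have the
fewest crossings.
\end{exa}

A chord divides the boundary of its tile into two intervals. Such an interval
is \emph{innermost} if it does not contain both ends of another chord.

\begin{lem}\label{lem:draw}
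Let $\gamma$ be a multicurve of size at most $n$.
\begin{enumerate}
\item Every drawing $\gamma'$ of the pattern of $\gamma$ has size at most $n$
and satisfies $d(\gamma,\gamma')=O(n^2)$.
\item There is a drawing $\gamma'$ of size at most $n$ with
$d(\gamma,\gamma')=O(n^2)$ whose words are the cyclic reductions of those of
$\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We first \emph{clean} $\gamma$ within the tiles, in the manner of Steinitz.
If a path in a tile crosses itself, it contains a simple loop. An arc move
shrinks this loop and one further move deletes it. If two simple arcs in a tile
cross at least twice, take two of these crossings that are consecutive on the
first arc. The two subarcs between them have disjoint interiors. By an arc
move, reroute the subarc with the larger number of crossings alongside the
other one. Both operations lower the number of crossings. Finally, shrink the
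simple closed curves inside tiles to small circles. After $O(n)$ arc moves we
have a drawing of size at most $n$.

It remains to compare two drawings of one pattern. A small circle can be turned
over or taken to any face with $O(n)$ moves. We put the small circles of both
drawings at the same place near the boundary of a tile and shrink the tile so
as to exclude them. Now choose a chord with an innermost interval. In both
drawings, move it to an arc running closely along this interval, cut off the
strip that contains this arc, and repeat. If the chord has no crossing, this
step is an isotopy. Otherwise it is an arc move between drawings, and this
happens at most $2n$ times.

(2) Clean $\gamma$. If some word is not cyclically reduced, then some chord
has both ends on one side. Hence some chord has an innermost interval $I$
contained in one side. Each other chord that enters the half disc between this
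chord and $I$ runs from the chord to $I$. An isotopy that pushes $I$ across the
half disc therefore cancels two letters and leaves the words otherwise
unchanged. Clean again and repeat. The number of crossings never increases, so
all cleanings together consist of $O(n)$ arc moves.
\end{proof}

\section{A quadratic bound}\label{sec:bound}

This section contains our main result and its proof for surfaces with boundary.

\begin{thm}\label{thm:main}
There is a constant $C$ with the following property. If $\alpha$ and $\beta$
are homotopic multicurves of size at most $n$ on a compact surface, then
$d(\alpha,\beta)\le Cn^2$.
\end{thm}

We record two consequences first. Taking for $\beta$ a multicurve with the
fewest crossings gives the following.

\begin{cor}
A multicurve of size $n$ on any compact surface can be tightened with $O(n^2)$
homotopy moves.
\end{cor}

\begin{cor}\label{cor:sharp}
If $\chi(\Sigma)\le0$, then tightening a closed curve with $n$ crossings on
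$\Sigma$ takes $\Theta(n^2)$ homotopy moves in the worst case.
\end{cor}

\begin{proof}
By \cite{CEL}, the annulus contains contractible curves with $n$ crossings that
need $\Omega(n^2)$ moves to become simple. Embed the annulus $\pi_1$-injectively
in $\Sigma$. A homotopy of such a curve lifts to the corresponding annular
cover, and each move lifts to at most one move.
\end{proof}

We prove Theorem~\ref{thm:main} separately in the cases
\begin{enumerate}
\item[(a)] $\partial\Sigma\neq\emptyset$,
\item[(b)] $\partial\Sigma=\emptyset$.
\end{enumerate}
Case (b) is deduced from Case (a) in Section~\ref{sec:closed}. For Case (a) we
begin by choosing a cut system. The number of its seams will be irrelevant.

\begin{lem}\label{lem:cut}
Let $\partial\Sigma\ne\emptyset$ and let $\alpha$ be a multicurve. There is a
cut system whose tiles have at most three sides, coming from distinct seams,
such that a component of $\alpha$ with $E$ edges meets each seam at most $4E$
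times.
\end{lem}

\begin{proof}
Choose an embedded forest, each tree of which has one point on
$\partial\Sigma$, that reaches every face of $\alpha$ and crosses each edge of
$\alpha$ at most once. Extend it to a triangulation of $\Sigma$ whose edges
meet $\alpha$ at most twice and in which the vertices of each face of $\alpha$
are connected within that face. Adding edges disjoint from $\alpha$, enlarge
the forest to a forest $F$ in which every vertex has a unique path to
$\partial\Sigma$.

Prolong each inner edge outside $F$ by the paths from its two ends to
$\partial\Sigma$, and draw the resulting arcs disjointly in a neighborhood of
$F$. They cut $\Sigma$ into one disc for each triangle. Each of them meets a
component with $E$ edges at most $2E+2$ times.
\end{proof}

The next lemma provides the control of the number of crossings. In the setting
of Example~\ref{exa:perm}, its inequality \eqref{eq:DG} is the inequality
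$\sum_i|w(i)-i|\le2\ell(w)$ of Diaconis and Graham \cite{DG}.

\begin{lem}\label{lem:super}
Suppose that all tiles have at most three sides. Let $\Pi$ and $\Pi'$ be
patterns with the same cyclically reduced words whose drawings have size at
most $n$. Without changing the order of the marked points of $\Pi$ or of $\Pi'$
on any seam, we can place them so that they are all distinct and
$\cro(\Pi\cup\Pi')=O(n)$.
\end{lem}

\begin{proof}
The two patterns have equally many marked points on each seam. At first we let
these points coincide. We say that two chords \emph{meet} if they are
interlaced or share an end, and we count the pairs of unequal chords that meet.

Fix a tile, adding empty sides if it has fewer than three. Since the words are
reduced, each chord joins two different sides and so cuts off one of three
corners. The numbers $m_1,m_2,m_3$ of chords at the three corners are the same
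for $\Pi$ and $\Pi'$. Let $\Pi_0$ be the system of disjoint chords with these
numbers on the same marked points. The adjacency graph of the regions of
$\Pi_0$ is a tree $Y$ with three legs of lengths $m_1,m_2,m_3$. Every marked
point is an end of a chord of $\Pi_0$ and thus determines an edge of $Y$. For a
chord $\kappa$, let $Y_\kappa$ be the shortest path in $Y$ containing the edges
determined by its ends, and let $\delta(\kappa)+1$ be the number of edges of
$Y_\kappa$.

Suppose that a chord $\kappa$ of $\Pi$ cuts off the first corner and that its
ends are the $i$th and the $j$th marked point from that corner. Then
\[
\delta(\kappa)=
\begin{cases}
|i-j|&\text{if }\min(i,j)\le m_1,\\
i+j-2m_1-1&\text{otherwise.}
\end{cases}
\]
The interval cut off by $\kappa$ contains $i+j-2$ marked points, and at most
$\min(i,j,m_1)-1$ chords of $\Pi$ have both ends in it. So $\kappa$ is
interlaced with at least $i+j-2\min(i,j,m_1)\ge\delta(\kappa)$ chords of $\Pi$.
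Summing over all tiles, we get
\begin{equation}\label{eq:DG}
\sum_{\kappa\in\Pi}\delta(\kappa)\le2\cro(\Pi)\le2n,
\end{equation}
and likewise for $\Pi'$.

Draw all chords straight in a convex tile. Then $\kappa$ runs through the
regions on $Y_\kappa$. Hence $Y_\kappa$ and $Y_{\kappa'}$ intersect whenever
$\kappa$ and $\kappa'$ meet. If also $\delta(\kappa')\le\delta(\kappa)$, then
$Y_{\kappa'}$ lies within distance $2\delta(\kappa)+2$ of a fixed vertex of
$Y_\kappa$. As $Y$ has only three legs, this leaves $O(\delta(\kappa)+1)$
possibilities for $\kappa'$. Chords with $\delta=0$ belong to $\Pi_0$, so two
unequal ones do not meet. By \eqref{eq:DG}, only $O(n)$ pairs of unequal chords
meet.

Now separate each pair of coinciding marked points slightly. Only chords that
met can become interlaced. The chords common to $\Pi$ and $\Pi'$ link up to
disjoint paths and at most $n$ cycles. Along each path we push $\Pi'$
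consistently to one side of $\Pi$, so that the two copies of a chord do not
become interlaced. Along a cycle this is possible for all chords but one.
\end{proof}

We can now walk along the curve as described in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main} in Case \textup{(a)}]
Choose a cut system for $\alpha$ by Lemma~\ref{lem:cut}, and let $E_c$ be the
number of edges of the component $c$ of $\alpha$. Then $\sum_cE_c\le2n$. The
graph dual to the cut system is a deformation retract of $\Sigma$. By
Lemma~\ref{lem:draw}(2) we may therefore assume that $\alpha$ and $\beta$ are
drawings with the same cyclically reduced words. Reduction only deletes
letters. So, with $E_c$ as before, $c$ has at most $6E_c$ chords in each tile.

Place the marked points as in Lemma~\ref{lem:super} and identify each tile with
a convex polygon in which they are in general position. By
Lemma~\ref{lem:draw}(1) we may assume that all chords are straight, and that
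the small circles of $\alpha$ and $\beta$ agree and lie so close to
$\partial\Sigma$ that they play no further role. The remaining components form
a multicurve $\Gamma=\alpha\cup\beta$ with $O(n)$ crossings.

We replace the components of $\alpha$ by those of $\beta$ one at a time. Let
$p_1,\dots,p_l$ be the marked points of $c$ and $q_1,\dots,q_l$ those of the
corresponding component $c'$ of $\beta$, numbered so that the words agree.
Choose $p_0=p_{l+1}$ on $c$ just before $p_1$, and $q_0=q_{l+1}$ on $c'$ just
before $q_1$. For $j\in\{i,i+1\}$ let $c_{i,j}$ be the closed curve that runs
\[
\text{straight from $p_0$ to $q_0$,\quad along $c'$ to $q_j$,\quad
straight to $p_i$,\quad along $c$ to $p_{l+1}$.}
\]
We pass through the sequence
\[
c,\ c_{1,1},\ c_{1,2},\ c_{2,2},\ \dots,\ c_{l,l},\ c'.
\]
A straight segment in a tile crosses $O(n)$ chords, so all multicurves that
occur have size $O(n)$. The first and the last step each consist of $O(1)$ arc
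moves across triangles and thin fingers in one tile. They take $O(n)$ moves.

For a tile $t$, let $n_t$ be the number of points in $t$ that are crossings of
$\Gamma\cup[p_0,q_0]$ or are equal to $p_0$ or $q_0$. Then $\sum_tn_t=O(n)$.
The step from $c_{i,i}$ to $c_{i,i+1}$ is an arc move across a triangle in one
tile $t$, with
\[
\sigma=[q_i,p_i]\qquad\text{and}\qquad
\sigma'=[q_i,q_{i+1}]\cup[q_{i+1},p_i].
\]
A straight piece cannot have both ends on one side of the triangle. Hence a
piece that is not transversal contains $p_0$ or $q_0$, or crosses the chord
$[q_i,q_{i+1}]$ of $\Gamma$. By Lemma~\ref{lem:arc} the step takes $O(n_t)$
moves. The step from $c_{i,i+1}$ to $c_{i+1,i+1}$ is symmetric. Thus replacing
$c$ takes
\[
O(n)+\sum_t6E_c\cdot O(n_t)=O(E_c\,n)
\]
moves. Summing over $c$ gives $O(n^2)$.
\end{proof}

\section{Closed surfaces}\label{sec:closed}

From now on $\Sigma$ is closed, and $\alpha$ and $\beta$ are homotopic
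multicurves of size at most $n$. We use Case (a) in the following form, which
is obtained by deleting a small open disc.

\begin{cor}\label{cor:punct}
If two multicurves of size $O(n)$ are homotopic in the complement of a point of
$\Sigma$, then they are related by $O(n^2)$ moves.
\end{cor}

In Subsection~\ref{sec:short} we find curves that meet our multicurves rarely.
Subsections~\ref{sec:neg} and~\ref{sec:nonneg} then prove Case (b) for
$\chi(\Sigma)<0$ and $\chi(\Sigma)\ge0$, respectively.

\subsection{Short curves}\label{sec:short}

A proper arc in a surface is \emph{essential} if it is not homotopic into the
boundary with its ends fixed. The following proof uses level sets of a distance
function, as is usual for discrete systolic inequalities (cf.\ \cite{Hut}).

\begin{lem}\label{lem:short}
Let $\chi(\Sigma)\le0$. There are a number $P\ge1$ with $P^2=O(n)$ and
noncontractible simple closed curves $a$ and $b$ in minimal position such that
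$a$ is two-sided, $|a\cap b|\in\{1,2\}$ and
\[
|a\cap\alpha|=O(P),\qquad |b\cap\alpha|=O(n/P).
\]
If the complement of $a$ is an annulus, then $|a\cap b|=1$.
\end{lem}

\begin{proof}
The \emph{length} of a path will be the number of times it crosses $\alpha$.
Let $s$ be the least length of a noncontractible closed curve and set $P=s+1$.
Passing to a subloop, we find a simple such curve $a_0$ of length $s$.

\begin{cla}
Cut $\Sigma$ along a noncontractible simple closed curve, and let $c$ be one of
the resulting boundary circles. Then a simple essential arc of length at most
$16n/P+1$ starts on $c$.
\end{cla}

The \emph{depth} of a face of the cut surface is the least length of a path
from it to $c$. Set $r=\lfloor8n/P\rfloor$. If a face of depth at most $r+1$
touches another boundary circle, we are done. Otherwise, for $0\le j\le r$, let
$G_j$ be the graph formed by the edges between faces of depth $j$ and $j+1$.
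These graphs avoid the boundary and have no edge in common. So some $G_j$ has
fewer than $P/4$ edges. A cycle of $m$ edges of $\alpha$ can be pushed off to a
curve of length at most $2m+1\le4m-1$. Hence all cycles of $G_j$ are
contractible, and $G_j$ lies in a union of disjoint discs.

Since the cut surface has no disc component, some essential arc starts on $c$.
We homotope it off $G_j$. It then stays in faces of depth at most $j$ and ends
on $c$. Divide it into paths of length at most $1$ and join the division points
to $c$ by paths of length at most $j$. This expresses the arc as a product of
arcs of length at most $2j+1$, one of which is essential. If that arc has the
form $\sigma\lambda\tau$ with a loop $\lambda$, then $\sigma\tau$ or
$\sigma\lambda^{-1}\tau$ is essential too. Neither is longer, and both have
fewer crossings with themselves. The claim follows.

Apply the claim to $a_0$ and close up the arc along $a_0$ by a path of length at
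most $s/2$. The result is noncontractible. Indeed, otherwise a lift of the arc
to the universal cover would have both ends on one lift of $a_0$, and the arc
would not be essential. Thus $s/2\le16n/P+1$, which gives $P^2=O(n)$.

Let $a=a_0$ if $a_0$ is two-sided, and otherwise let $a$ be the boundary of a
thin neighborhood of $a_0$. Apply the claim on both sides of $a$. If the union
of the two arcs contains an arc from one side to the other, we close that arc
up. If not, the arcs are disjoint, each returns to its own side, and we join
them to each other. In either case we only slide ends alongside $a$, which adds
$O(P)=O(n/P)$ to the length. We obtain a simple closed curve $b$ that is cut by
$a$ into one or two essential arcs. Now use Lemma~\ref{lem:pairs}(1).
\end{proof}

Let $a',b'$ be the corresponding curves for $\beta$. Apply
Theorem~\ref{thm:dGS} to the union of $\alpha,a,b,a',b'$ and let $\gamma$ be
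the part of the result that is homotopic to $\alpha$. It has size at most $n$.
By Lemma~\ref{lem:pairs}(2), an isotopy takes $a$ and $b$ to their new
representatives. We apply it to $\alpha$ as well. Since $\gamma$ is in minimal
position with $a$ and $b$, we then have
\begin{equation}\label{eq:short}
|a\cap(\alpha\cup\gamma)|=O(P),\qquad
|b\cap(\alpha\cup\gamma)|=O(Q),
\end{equation}
where $Q=n/P$ and $P=O(Q)$. The same applies to $\beta,a',b'$ with the same
multicurve $\gamma$. For $\chi(\Sigma)\le0$ it therefore suffices to deduce
$d(\alpha,\gamma)=O(n^2)$ from \eqref{eq:short}.

\subsection{Negative Euler characteristic}\label{sec:neg}

Let $\chi(\Sigma)<0$. Cutting along $a$ leaves a component of negative Euler
characteristic, and this component contains an essential arc of $b$. Let $p$ be
one end of the arc and slide the other end alongside $a$ to $p$. Together with
$a$, the resulting loop forms a graph $K$ with one vertex $p$ of degree $4$. It
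meets $\alpha\cup\gamma$ in $O(Q)$ points, and no component of
$\Sigma\setminus K$ is a disc.

A homotopy from $\alpha$ to $\gamma$ is a map $h\colon A\to\Sigma$, where $A$
is a disjoint union of annuli. We take $h$ transverse to $K$ and to $p$. Then
$h^{-1}(K)$ consists of circles and of a graph with vertices of degree $4$ at
the points of $h^{-1}(p)$ and leaves on $\partial A$. The next proof is the
usual cancellation of dipoles in such a picture.

\begin{lem}\label{lem:picture}
We can choose $h$ so that $|h^{-1}(p)|=O(Q)$ and no circle of $h^{-1}(a)$
bounds a disc in $A$.
\end{lem}

\begin{proof}
Choose $h$ with $V=|h^{-1}(p)|$ minimal and, subject to this, with the fewest
circle components in $h^{-1}(K)$. We show that no component of $h^{-1}(K)$ has
a complementary region that is an open disc in the interior of $A$. Otherwise
let $F$ be an innermost such region. Any component inside $F$ would have no
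leaves and hence contain a cycle. So $F$ is disjoint from $h^{-1}(K)$.

If the boundary of $F$ has no vertex, it maps into an open edge of $K$, and we
can redefine $h$ near $F$ to remove this circle. Otherwise it maps to a closed
path in a boundary circle of the surface cut along $K$. This path is
contractible in the cut surface, which has no disc component. So it has degree
zero and must turn back somewhere. That is, some edge on the boundary of $F$
has both ends mapped to the same half edge at $p$. These ends are then distinct
vertices of opposite local degree. A disc neighborhood of this edge is mapped
into a disc around $p$, and its boundary has winding number zero about $p$. We
can thus redefine $h$ on it so as to miss $p$. Both cases contradict the choice
of $h$.

This proves the second statement. It also shows that each component of
$h^{-1}(K)$ has first Betti number at most $1$, because it lies in an annulus.
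Let $T=O(Q)$ be the number of leaves and $E$ the number of edges, circle
components being ignored. Then $E\le V+T$ and $2E=4V+T$, so $V\le T/2$.
\end{proof}

\begin{prop}\label{prop:neg}
Theorem~\ref{thm:main} holds for closed surfaces with $\chi(\Sigma)<0$.
\end{prop}

\begin{proof}
Let $U$ be a thin annular neighborhood of $a$ that $\alpha$ and $\gamma$ cross
radially, and choose a point $p'\notin U\cup\alpha\cup\gamma$. Take $h$ from
Lemma~\ref{lem:picture}. Then $h^{-1}(a)$ consists of $O(P)$ arcs and some core
circles. In each annulus of $A$ we define six parallel simple closed curves.
\begin{itemize}
\item $C_0$ is the bottom and $C_5$ is the top boundary circle.
\item $C_1$ arises from $C_0$ by pushing a thin finger along each arc of
$h^{-1}(a)$ that has an end on $C_0$. The finger starts at such an end and
stops just short of the other end, so that it covers all points of $h^{-1}(p)$
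on the arc.
\item $C_4$ arises from $C_5$ in the same way, using the remaining arcs.
\item If the annulus contains circles of $h^{-1}(a)$, then $C_2$ runs just
below the lowest and $C_3$ just above the highest one. Otherwise $C_2=C_3=C_1$.
\end{itemize}
Let $\gamma_i$ be the image of all the curves $C_i$ under $h$, so that
$\gamma_0=\alpha$ and $\gamma_5=\gamma$.

The fingers map into $U$. Hence $\gamma_0\simeq\gamma_1$ and
$\gamma_4\simeq\gamma_5$ in $\Sigma\setminus\{p'\}$. No point of $h^{-1}(p)$
lies between $C_1$ and $C_2$ or between $C_3$ and $C_4$. Hence
$\gamma_1\simeq\gamma_2$ and $\gamma_3\simeq\gamma_4$ in
$\Sigma\setminus\{p\}$. The components in which $\gamma_2$ and $\gamma_3$
differ lie in $U$. Since distinct powers of $a$ are not freely homotopic on a
hyperbolic surface, they are homotopic within $U$. Hence
$\gamma_2\simeq\gamma_3$ in $\Sigma\setminus\{p'\}$.

By Corollary~\ref{cor:punct}, it remains to homotope each $\gamma_i$ in
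$\Sigma\setminus\{p,p'\}$ to a multicurve of size $O(n)$. Outside $U$, it is
part of $\alpha$ or part of $\gamma$. In the two halves of $U\setminus a$ it
consists of $O(P)$ arcs and at most $n$ closed curves. The number of turns that
one of them makes around $U$ is at most $1$ plus the number of points of
$h^{-1}(p)$ on the component of $h^{-1}(a)$ that it follows. So there are
$O(Q)$ turns in total.

Give each of these arcs and closed curves its own thin annulus parallel to $a$.
Draw an arc as a simple spiral in its annulus, joined to its ends by two radial
segments. Draw a closed curve as a small circle or as a spiral closed up within
its annulus, where it has fewer crossings than turns. Every other crossing in
$U$ lies on one of $O(P)$ radial segments and on one of $O(Q)$ turns. The size
is therefore $O(n+PQ)=O(n)$.
\end{proof}

\subsection{Nonnegative Euler characteristic}\label{sec:nonneg}

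On the torus and the Klein bottle, Lemma~\ref{lem:picture} is not available and
we rewrite words instead. We use cut systems with one tile and at most two
seams. A \emph{local change} of a pattern replaces at most three consecutive
letters of a word by at most three letters that represent the same element of
$\pi_1(\Sigma)$. The new marked points may have any positions on their seams.

\begin{lem}\label{lem:local}
If a drawing has size $O(n)$ and $O(n)$ marked points, then any local change of
its pattern is realized by $O(n)$ moves leading to a drawing of the new
pattern.
\end{lem}

\begin{proof}
Only finitely many presentations and identities of words occur. So a local
change is composed of $O(1)$ operations of three kinds: sliding a marked point
along its seam, inserting a cancelling pair or a small loop around the vertex,
and deleting a cancelling pair of neighboring marked points. The first two are
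performed by pushing a thin finger alongside the boundary of the tile, and the
third by pulling a half disc across a seam. Each takes $O(1)$ arc moves and
adds $O(n)$ crossings. It alters $O(1)$ paths in the tile, and these have
$O(1)$ crossings with themselves.

To restore a drawing, delete the loops of the altered paths and shrink such a
path if it is closed. Move the other altered paths close to the boundary of the
tile. Then move them back, one at a time, to simple arcs that cross each chord
already in place at most once. Such an arc exists. Indeed, if an arc crosses a
chord twice, reroute it alongside the chord between two consecutive crossings.
Any other chord that crosses the new part does so once and hence also crossed
the old part, so the number of crossings drops. In total we have used $O(1)$
arc moves between multicurves of size $O(n)$.
\end{proof}

\begin{lem}\label{lem:words}
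Let $G=\langle u,v\mid vuv^{-1}=u^e\rangle$ with $e=\pm1$. A \emph{swap}
exchanges the subwords $v^\eta u^\varepsilon$ and $u^{e\varepsilon}v^\eta$,
where $\varepsilon,\eta=\pm1$. Consider a cyclic word with $k$ letters
$u^{\pm1}$ and $l$ letters $v^{\pm1}$. By at most $2k(l+1)$ swaps and at most
one insertion and subsequent deletion of a cancelling pair of letters
$v^{\pm1}$, it can be turned into a word whose conjugacy class in the free
group depends only on its conjugacy class in $G$.
\end{lem}

\begin{proof}
After at most $kl$ swaps the word is $W_uW_v$, where $W_u$ is a word in $u$ and
$W_v$ is a word in $v$. It is freely equal to some $u^qv^r$. For $e=1$ we are
done. For $e=-1$, each conjugacy class of $G$ contains exactly one element
$u^qv^r$ with $r$ even and $q\ge0$, or with $r$ odd and $q\in\{0,1\}$.

If $r$ is odd, move the letters of $W_u$ one by one past $W_v$. This takes $q$
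to $-q$ in steps of size $2$, and we stop when $q\in\{0,1\}$. If $r$ is even
and $q<0$, insert $vv^{-1}$ at the start of $W_v$ and move the first of these
letters past $W_u$. This replaces $q$ by $-q$. The letters $v^{\pm1}$ are again
cyclically consecutive, so we can delete a cancelling pair.
\end{proof}

\begin{prop}\label{prop:nonneg}
Theorem~\ref{thm:main} holds for closed surfaces with $\chi(\Sigma)\ge0$.
\end{prop}

\begin{proof}
For the sphere this is Corollary~\ref{cor:punct}.

Cut the projective plane along a one-sided simple curve, so that the tile is a
round disc with antipodal gluing. A chord of a component with at least two
marked points cuts off an interval shorter than a half circle. A shortest such
interval is innermost and embeds in $\Sigma$. The proof of
Lemma~\ref{lem:draw}(2) thus leads to drawings in which every component has at
most one marked point. If $k$ components have one, then there are $\binom k2$
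crossings, wherever these points lie. Now $k$ local changes make the two
patterns equal, and Lemmas~\ref{lem:local} and~\ref{lem:draw}(1) apply.

Let $\chi(\Sigma)=0$ and assume \eqref{eq:short}. We shall choose a cut system
with two seams that meets $\alpha\cup\gamma$ in $O(Q)$ points. We then apply
$O(PQ)=O(n)$ local changes to the patterns of $\alpha$ and $\gamma$ until
corresponding words are conjugate in the free group. Throughout, the number of
marked points will be $O(Q)$ and $\cro$ will be $O(n)$. The final drawings are
homotopic in the complement of the vertex. So Lemma~\ref{lem:draw}(1),
Lemma~\ref{lem:local} and Corollary~\ref{cor:punct} give
$d(\alpha,\gamma)=O(n^2)$. In bounding $\cro$ we may disregard any $O(P)$
chords, since they lie in only $O(PQ)$ pairs.

\smallskip
\textbf{Case 1.} The curve $a$ does not separate. Its complement is an annulus,
and we use the cut system $a\cup b$. Write $x$ for the letter on $b$ and $y$
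for the letter on $a$. The relation is $yxy^{-1}=x^e$ with $e=\pm1$, and there
are $O(P)$ letters $y^{\pm1}$. We apply Lemma~\ref{lem:words} with
$(u,v)=(x,y)$ to one component after the other. It remains to say where the
marked points go.

If $e=1$, a swap leaves the marked point on $b$ in place. Then at any time all
but $O(P)$ chords are chords of the original pattern.

If $e=-1$, identify the tile with $[0,1]^2$ so that $b$ arises from the gluing
$(0,\tau)\sim(1,\tau)$ and all its marked points have height $\tau>\frac12$.
The \emph{twin} of such a point has height $\tau-\frac12$ and is passed in the
opposite direction. A swap exchanges a point with its twin. Consider two
letters $x^{\pm1}$ that were consecutive originally. The number of letters
$y^{\pm1}$ between them is even exactly when both or neither of them are at
their twins. So all but $O(P)$ chords are original chords with both ends on
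$b$, or images of such chords under $(\xi,\tau)\mapsto(1-\xi,\tau-\frac12)$.
These two families lie in different halves of the tile, and each has at most
$n$ interlaced pairs.

\smallskip
\textbf{Case 2.} The curve $a$ separates. Then $\Sigma$ consists of two
M\"obius strips, each containing an essential arc of $b$. Slide all four ends
alongside $a$ to one point. The two loops form a cut system whose tile is a
square with diagonal $a$. Its letters $x$ and $y$ satisfy $x^2=y^2$. Call a
chord a \emph{bend} if it joins an $x$-side to a $y$-side. Every bend crosses
$a$, so there are $O(P)$ of them.

Consider a component of $\alpha$ together with the corresponding component of
$\gamma$. If their words are conjugate in the free group, we leave this pair
alone. If they are not and the pair has no bend, then the words are freely
equal to $x^m$ and $y^m$ with $m$ even. Indeed, the total exponent and its
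parity in each letter are conjugacy invariants. The remaining pairs contain a
bend, so there are $O(P)$ of them.

We first remove most letters $y^{\pm1}$ from the pairs not left alone. Identify
each half of the square with $[0,1]\times[-1,1]$, where the top side is $a$, the
bottom side is collapsed to a point and the gluing is $(1,\tau)\sim(0,-\tau)$.
Choose $\delta>0$ so that $|\tau|<1-2\delta$ for all marked points. For
$\varepsilon=\pm1$ consider the map
\[
f_\varepsilon(\xi,\tau)=\bigl(\xi,\ \varepsilon(1-\delta)+\delta\tau\bigr)
\]
from the $y$-half to the $x$-half. Apply $f_+$ and $f_-$ alternately to the
chords of each maximal run of letters $y^{\pm1}$. This is compatible with the
gluing. It assigns to each of these letters a twin $x^{\pm1}$ with the same
exponent, and it closes up if the run is a whole word of even length. (The
twins alternate between the two ends of the seam, like the entries of an
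oscillating cycle in \cite{Koe}.)

By local changes, replace the letters of each run by their twins, two at a
time. Two image chords are interlaced only if their originals are, and an image
chord is interlaced with no original chord other than a bend. At any time there
are only $O(P)$ further chords, so $\cro=O(n)$. Afterwards the pairs without a
bend have freely conjugate words, and $O(P)$ letters $y^{\pm1}$ are left.

Set $t=x^{-1}y$, so that $xtx^{-1}=t^{-1}$. Replace each remaining $y$ by $xt$
and each $y^{-1}$ by $t^{-1}x^{-1}$. Now apply Lemma~\ref{lem:words} with
$(u,v)=(t,x)$ to the $O(P)$ pairs that remain to be treated. A swap is a local
change of three letters in which we leave the marked point of $v$ in place.
Hence at any time all but $O(P)$ chords are those present after the previous
paragraph, and $\cro=O(n)$.
\end{proof}

Propositions~\ref{prop:neg} and~\ref{prop:nonneg} establish Case (b), and the
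proof of Theorem~\ref{thm:main} is complete.

\begin{rem}
All our homotopies are composed of arc moves between multicurves of size
$O(n)$. So the number of crossings stays $O(n)$ throughout. It may, however,
increase temporarily. Theorem~\ref{thm:main} therefore does not bound the
number of moves in the setting of \cite{CdM}, where no move may raise the
number of crossings. We do not know whether $O(n^2)$ such moves suffice for
tightening.
\end{rem}

\begin{thebibliography}{CEL+18}

\bibitem[Bri08]{Bri}
J.~Brichard, \emph{The center of the nil-Coxeter and 0-Hecke algebras},
preprint, 2008.

\bibitem[CdM22]{CdM}
H.-C. Chang and A.~de Mesmay, \emph{Tightening curves on surfaces monotonically
with applications}, ACM Trans. Algorithms \textbf{18} (2022).

\bibitem[CE17]{CE}
H.-C. Chang and J.~Erickson, \emph{Untangling planar curves}, Discrete Comput.
Geom. \textbf{58} (2017), 889--920.

\bibitem[CEL+18]{CEL}
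H.-C. Chang, J.~Erickson, D.~Letscher, A.~de Mesmay, S.~Schleimer, E.~Sedgwick,
D.~Thurston and S.~Tillmann, \emph{Tightening curves on surfaces via local
moves}, Proc. 29th ACM-SIAM Symposium on Discrete Algorithms, 2018, 121--135.

\bibitem[DG77]{DG}
P.~Diaconis and R.~L. Graham, \emph{Spearman's footrule as a measure of
disarray}, J. Roy. Statist. Soc. Ser. B \textbf{39} (1977), 262--268.

\bibitem[dGS97]{dGS}
M.~de Graaf and A.~Schrijver, \emph{Making curves minimally crossing by
Reidemeister moves}, J. Combin. Theory Ser. B \textbf{70} (1997), 134--156.

\bibitem[Eps66]{Eps}
D.~B.~A. Epstein, \emph{Curves on 2-manifolds and isotopies}, Acta Math.
\textbf{115} (1966), 83--107.

\bibitem[Flo03]{Flo}
M.~S. Floater, \emph{One-to-one piecewise linear mappings over triangulations},
Math. Comp. \textbf{72} (2003), 685--696.

\bibitem[FM12]{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton
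University Press, 2012.

\bibitem[GP93]{GP}
M.~Geck and G.~Pfeiffer, \emph{On the irreducible characters of Hecke
algebras}, Adv. Math. \textbf{102} (1993), 79--94.

\bibitem[HS85]{HS85}
J.~Hass and P.~Scott, \emph{Intersections of curves on surfaces}, Israel J.
Math. \textbf{51} (1985), 90--120.

\bibitem[HS94]{HS94}
J.~Hass and P.~Scott, \emph{Shortening curves on surfaces}, Topology
\textbf{33} (1994), 25--43.

\bibitem[Hut88]{Hut}
J.~P. Hutchinson, \emph{On short noncontractible cycles in embedded graphs},
SIAM J. Discrete Math. \textbf{1} (1988), 185--192.

\bibitem[K\"on21]{Koe}
S.~K\"onig, \emph{Combinatorics of centers of 0-Hecke algebras in type A},
arXiv preprint, 2021.

\bibitem[SR34]{SR}
E.~Steinitz and H.~Rademacher, \emph{Vorlesungen \"uber die Theorie der
Polyeder}, Springer, 1934.

\bibitem[Tut63]{Tut}
W.~T. Tutte, \emph{How to draw a graph}, Proc. London Math. Soc. (3)
\textbf{13} (1963), 743--767.

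\end{thebibliography}

\end{document}
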